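\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\VII}{\mathrm{VII}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\Oo}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\KK}{\mathcal K}
\newcommand{\ee}{\mathbf e}
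\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Compact complex surfaces connected to projective surfaces]
{Compact complex surfaces not of type $S^\pm$ are connected to projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a compact complex surface, K\"ahler or not. We prove that $S$ can be joined to
a smooth projective surface by a chain of proper flat families if and only if its minimal
model is not an Inoue surface $S^+$ or $S^-$. When a chain exists, its fibres can be taken
to have at worst ordinary double curves. In particular every Inoue surface $S_M$ is
connected to an abelian surface. The surfaces $S^\pm$, on the other hand, cannot
degenerate. The proof uses the recently completed classification of class $\VII$ surfaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

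One of the main conclusions of the Enriques-Kodaira classification is that a compact
complex surface with even first Betti number is a deformation of a projective surface
\cite{Kod64}. For surfaces with odd $b_1$ the classification itself was completed only
recently. Minimal class $\VII$ surfaces with $b_2=0$ are Hopf or Inoue surfaces
\cite{Bog76,LYZ94,Tel94}. For $b_2>0$ the Global Spherical Shell conjecture predicted that
they are Kato surfaces. After partial results, among them those of
Dloussky-Oeljeklaus-Toma \cite{DOT03} and Teleman \cite{Tel05}, and those of Brunella
\cite{Bru11} and Kurnosov-Spicer \cite{KS26} on foliated surfaces, the conjecture was
proved in \cite{OAI26}. A detailed account is given by Li \cite{Li26}.

With the full list available, we can ask how far the non-K\"ahler surfaces are from
algebraic geometry. A smooth family preserves $b_1$, so an extension of Kodaira's theorem
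has to allow singular fibres.

\begin{definition}\label{def:equiv}
Two compact complex spaces are \emph{flat equivalent} if they are joined by a finite chain
in which any two consecutive terms are fibres of a proper flat holomorphic map onto the
disc $\Delta$. They are \emph{nc equivalent}, written $\sim$, if these maps can be chosen
so that every fibre is connected and locally isomorphic to $\CC^2$ or to
$\{\zeta_1\zeta_2=0\}\subset\CC^3$.
\end{definition}

Any connected base may be used in place of $\Delta$, since two of its points are joined by
a chain of discs.

Several degenerations of non-K\"ahler surfaces are classical. Kodaira \cite{Kod68}
degenerated Hopf surfaces to a rational surface with a double curve, and Kato surfaces are
also smoothings of singular rational surfaces \cite{Nak83,Nak90}. Schr\"oer-Siebert
\cite{SS02} classified the irreducible $d$-semistable degenerations of primary Kodaira
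surfaces. Such limits need not be projective, so these results do not yet reach a
projective surface. The Inoue surfaces $S_M$, $S^+$, $S^-$ contain no curves, and we know
of no earlier degeneration of any of them.

We say that a surface is \emph{of type $S^\pm$} if its minimal model is an Inoue surface
$S^+$ or $S^-$. An irreducible compact complex space is of type $S^\pm$ if a resolution of
it is.

\begin{theorem}\label{thm:main}
For a compact complex surface $S$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $S$ is nc equivalent to a smooth projective surface;
\item $S$ is flat equivalent to a space all of whose irreducible components are Moishezon;
\item $S$ is not of type $S^\pm$.
\end{enumerate}
\end{theorem}

The projective surfaces that we reach are listed in Table~\ref{tab:state}. The exception
comes from the following statement, in which the fibres may be reducible, non-reduced and
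non-algebraic.

\begin{theorem}\label{thm:rigid}
Let $\XX\to\Delta$ be a proper flat map with two-dimensional fibres. If one fibre has an
irreducible component of type $S^\pm$, then every fibre has one.
\end{theorem}

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
minimal surface & nc equivalent to & reference\\
\midrule
K\"ahler & a projective surface & \cite{Kod64}\\
non-K\"ahler elliptic, base $B$, fibre $E$ & $B\times E$ & Proposition~\ref{prop:elliptic}\\
Hopf & $\PP^1\times E$ & Proposition~\ref{prop:elliptic}\\
Kato, $b_2=n$ & $\PP^1\times E$ blown up $n$ times & Proposition~\ref{prop:elliptic}\\
Inoue $S_M$ & an abelian surface & Proposition~\ref{prop:SM}\\
Inoue $S^+$, $S^-$ & no projective surface & Theorem~\ref{thm:rigid}\\
\bottomrule
\end{tabular}
\caption{Kodaira's deformation theorem for all surfaces.}
\label{tab:state}
\end{table}

Hartshorne's connectedness theorem \cite{Har66} now has an analytic counterpart.

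\begin{corollary}\label{cor:chi}
Two compact complex surfaces, neither of type $S^\pm$, are flat equivalent if and only if
they have the same $\chi(\Oo)$.
\end{corollary}

As in \cite{KS26}, the number of foliations turns out to be decisive.

\begin{corollary}\label{cor:fol}
A class $\VII$ surface without curves is flat equivalent to a projective surface if and
only if it carries two distinct holomorphic foliations.
\end{corollary}

\medskip

The argument has three parts.

\smallskip
\emph{(1) Elliptic, Hopf and Kato surfaces (\S\ref{ss:elliptic}).} We let a neighbourhood
of an elliptic fibre break off as a Hopf surface, move one eigenvalue of that Hopf surface,
and smooth again. This performs a logarithmic transformation, and a sequence of such steps
leads to a product.

\smallskip
\emph{(2) The surfaces $S_M$ (\S\ref{ss:SM}).} A suitable sequence in $\ZZ^3$, periodic up
to $M$, gives a degeneration of $S_M$ to a cycle of $r$ Hopf surfaces. These cycles move in
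a family parametrised by $\HH^r$, which also contains a degeneration of complex tori.

\smallskip
\emph{(3) The surfaces $S^\pm$ (\S\ref{ss:Spm}).} The cyclic cover of such a surface is
fibred by Heisenberg nilmanifolds. A degeneration would produce incompressible tori in
these fibres. We show that all these tori have the same rational slope. The monodromy is a
hyperbolic matrix and preserves no rational slope, so this is impossible.

\smallskip
The compactifications of $\CC^2/\ZZ^3$ in \S\ref{ss:compact} are those behind the Hopf
transforms of Abasheva-D\'eev \cite{AD23}. Hopf surfaces with their two elliptic curves
glued together appear in \cite{SS02}. In part (3) the limit measure on the dual complex is
the one studied by Boucksom-Jonsson \cite{BJ17}, and the use of automorphic pluriharmonic
functions goes back to Brunella \cite{Bru13}. The Global Spherical Shell theorem, so far
available in preprint form, enters only through Theorem~\ref{thm:class}. Parts (1) and (2)
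do not depend on it.

\section{Non-K\"ahler surfaces and their classification}\label{sec:class}

Unless stated otherwise, a surface is smooth, compact and connected. We write $\HH$ for the
upper half-plane, $(w,z)$ for the coordinates on $\CC^2$, and
\[
y=\Im w,\qquad \ee(x)=e^{2\pi i x}.
\]
For $0<|\lambda|,|\mu|<1$ we denote by $W(\lambda,\mu)$ the Hopf surface
$(\CC^2\setminus\{0\})/\langle(z_1,z_2)\mapsto(\lambda z_1,\mu z_2)\rangle$.

\subsection{Inoue surfaces}

\begin{definition}[\cite{Ino74}]\label{def:SM}
Let $M\in SL(3,\ZZ)$ have eigenvalues $\alpha>1$ and $\beta,\bar\beta\notin\RR$. Its
eigenvectors give a lattice $\Lambda\subset\RR\times\CC$ on which
$\gamma(w,z)=(\alpha w,\beta z)$ acts by $M$, and on which the first coordinate is
injective. The surface $S_M$ is the quotient of $(\HH\times\CC)/\Lambda$ by
$\langle\gamma\rangle$.
\end{definition}

\begin{definition}[\cite{Ino74}]\label{def:Spm}
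The surfaces $S^+$ and $S^-$ are quotients $(\HH\times\CC)/\Gamma$ with
$\Gamma=\Gamma_0\rtimes\langle\gamma\rangle$. Here $\Gamma_0$ is a lattice in the
Heisenberg group of maps
\[
g(w,z)=\big(w+a(g),\ z+b(g)w+c(g)\big),\qquad a(g),b(g),c(g)\in\RR,
\]
and $\gamma(w,z)=(\alpha w,z+\mathrm{const})$, respectively $(\alpha w,-z)$, with
$\alpha>1$ a quadratic unit.
\end{definition}

In the second definition let $L\cong\ZZ^2$ be the quotient of $\Gamma_0$ by its centre. The
homomorphism $a\colon L\to\RR$ is injective, and $\gamma$ multiplies it by $\alpha$. So no
non-trivial power of $\gamma$ preserves a line in $L_\QQ$. Two elements of $\Gamma_0$
commute exactly when their images in $L$ are linearly dependent.

\subsection{The classification}

\begin{theorem}[\cite{Kod64,Kod66,Bog76,LYZ94,Tel94,OAI26,Li26}]\label{thm:class}
A minimal non-K\"ahler surface is an elliptic surface, a Hopf surface, an Inoue surface
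$S_M$, $S^+$, $S^-$, or a Kato surface. If it is not elliptic, then it has $b_1=1$, no
non-zero holomorphic $1$-form, no non-constant meromorphic function, and finitely many
curves.
\end{theorem}

We need the following known facts about the surfaces on this list.

\begin{proposition}\label{prop:facts}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item \textup{(\cite[\S I.6, \S II.7]{FM94})} Up to deformation, a minimal non-K\"ahler
elliptic surface is obtained from a product $B\times E$ by finitely many logarithmic
transformations, multiplicity one being allowed.
\item \textup{(\cite[Thm.~32]{Kod66})} A non-elliptic Hopf surface is the quotient of
$\CC^2\setminus\{0\}$ by two commuting maps $(\lambda z_1+cz_2^m,\mu z_2)$ and
$(\epsilon_1z_1,\epsilon_2z_2)$. Here $0<|\lambda|,|\mu|<1$, and $\epsilon_1,\epsilon_2$
are primitive roots of unity of the same order.
\item \textup{(\cite{Kat78})} A Kato surface with $b_2=n$ deforms to a Hopf surface blown
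up $n$ times.
\item \textup{(\cite{Ino77,Eno81,DO99,Fav00})} Let $S$ be a non-elliptic Hopf surface, a
surface $S_M$ or a Kato surface, and let $U$ be the complement of all its curves. Then the
kernel of $\pi_1(U)\to H_1(S,\ZZ)/\mathrm{Tors}\cong\ZZ$ is abelian.
\end{enumerate}
\end{proposition}

The kernel in (d) is $\ZZ$ or $\ZZ^2$ for Hopf and Enoki surfaces, $\ZZ^2$ for
Inoue-Hirzebruch surfaces, $\ZZ[1/k]$ for intermediate surfaces, and $\ZZ^3$ for $S_M$.

\begin{lemma}\label{lem:groups}
Let $\Gamma$ be as in Definition~\ref{def:Spm} and let $S$ be a surface. If $\pi_1(S)$ is
commensurable with $\Gamma$, or is isomorphic to a free product $\Gamma*\Gamma'$, then $S$
is of type $S^\pm$.
\end{lemma}

\begin{proof}
Suppose that the groups are commensurable. A finite index subgroup of $\Gamma$ has $b_1=1$,
so $S$ is not K\"ahler. Such a subgroup is not metabelian, which rules out Hopf surfaces,
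Kato surfaces and $S_M$. None of its central elements has infinite order in the
abelianisation. This rules out elliptic surfaces, where a fibre gives a central subgroup by
Proposition~\ref{prop:facts}(a), and this subgroup is non-zero in $H_1(S,\QQ)$ because
$b_1$ is odd.

Now let $\pi_1(S)=\Gamma*\Gamma'$. If $\Gamma'\neq1$, this group has infinitely many ends
and no non-trivial abelian normal subgroup. But a K\"ahler group has at most one end
\cite{Gro89,ABR92}, and the group of each surface in Theorem~\ref{thm:class} has an
infinite abelian normal subgroup. So $\Gamma'=1$ and the first case applies.
\end{proof}

\subsection{The cyclic cover of $S^\pm$}

In the notation of Definition~\ref{def:Spm}, put $Y=(\HH\times\CC)/\Gamma_0$. The function
$y\colon Y\to(0,\infty)$ is a proper fibration. Its fibre is a nilmanifold $N$ with
$\pi_1(N)=\Gamma_0$. The vector field $\partial_z$ and the forms $dw$ and
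$\Omega=dw\wedge dz$ are defined on $Y$, and $\gamma^*\Omega=\pm\alpha\Omega$.

A $2$-torus mapped to $Y$ is \emph{incompressible} if its fundamental group injects into
$\Gamma_0$. The image of this group in $L$ then has rank one. We call the line it spans in
$L_\QQ$ the \emph{slope} of the torus.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The periods of $\Omega$ are real. The period over a torus is non-zero if and only if
the torus is incompressible.
\item Two disjoint incompressible tori embedded in one fibre of $y$ have the same slope.
\item The image of the measure $\Omega\wedge\bar\Omega$ under $y$ is a constant multiple of
$y\,dy$.
\item The holomorphic forms on $Y$ of degree $0,1,2$ are the constant multiples of $1$,
$dw$, $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g_0$ generate the centre of $\Gamma_0$, and let $g$ lift a primitive vector of
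$L$. The period over the torus with group $\langle g,g_0\rangle$ is $\pm a(g)c(g_0)\ne0$.
These tori span $H_2(N,\QQ)$ by the Gysin sequence, and every incompressible torus is
homotopic to a finite cover of one of them. Any other torus factors through a circle up to
homotopy, since $Y$ is aspherical and $\Gamma_0$ is torsion free.

(ii) As $a$ is injective, tori with different slopes have $\QQ$-independent periods. So
their classes in $H_2(N,\QQ)$ are independent. If they were disjoint, their union would not
separate $N$. The nilpotent group $\Gamma_0$ would then surject onto a free group of rank
two.

(iii) The Heisenberg group acts simply transitively on each level, and it sends $(iy,0)$ to
$(a+iy,c+iby)$. In these coordinates the Euclidean volume is $y\,dy\,da\,db\,dc$.

(iv) A holomorphic function is bounded on each fibre of $y$, so it depends on $w$ alone. It
is invariant under the dense group $a(L)$, hence constant. This also settles degree two. If
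$\omega$ is a holomorphic $1$-form, then $\omega(\partial_z)$ is constant, and $d\omega=0$
because $\Omega$ is not exact. Suppose that $\omega(\partial_z)=1$. Then
$\omega=dz+f(w)dw$ with $f(w+a(g))=f(w)-b(g)$. So $f'$ is constant and $b$ is proportional
to $a$, which would make $\Gamma_0$ abelian. Thus $\omega(\partial_z)=0$, and $\omega$ is a
multiple of $dw$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Let $V\dashrightarrow V'$ be a dominant meromorphic map of surfaces. If one of them is of
type $S^\pm$, so is the other.
\end{lemma}

\begin{proof}
Suppose that $V'$ has minimal model $S=S^\pm$. By Stein factorisation $V$ is bimeromorphic
to a normal finite cover of $S$. As $S$ has no curves this cover is \'etale, and
Lemma~\ref{lem:groups} applies.

Suppose that $V$ has minimal model $S=S^\pm$. By the first part we may pass to the Galois
closure. Bimeromorphic self-maps of $S$ are automorphisms, so $V'$ is then bimeromorphic to
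the quotient of $S$ by a finite group. Let $g\neq1$ lie in this group. A lift of $g$ to $Y$
multiplies $\Omega$ by a constant, so it cannot conjugate $\gamma$ to $\gamma^{-1}$. Hence
$g$ acts trivially on $H^1(S,\RR)$. Since $b_2(S)=0$, its Lefschetz number is zero. Its
fixed points are isolated and of index one, so there are none. The action is therefore
free, and Lemma~\ref{lem:groups} applies again.
\end{proof}

\section{Unions of Hopf surfaces}\label{sec:hopf}

In this section $\Lambda\subset\RR\times\CC\subset\CC^2$ is any lattice of rank three,
$a\colon\Lambda\to\RR$ is the first coordinate, and $G=\CC^2/\Lambda$. The function
$y\colon G\to\RR$ is proper.

\subsection{Compactifications of $G$}\label{ss:compact}

Call $v\in\Lambda$ \emph{positive} if it is primitive and $a(v)>0$. For such $v$ the group
$\CC/\ZZ\cong\CC^*$ acts freely on $G$ by $p\mapsto p+sv$, and the quotient is the elliptic
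curve
\[
E_v=\CC^2/(\CC v+\Lambda).
\]
So $G$ is the complement of the zero section in a line bundle over $E_v$, with Hermitian
norm $e^{-2\pi y/a(v)}$. This bundle attaches a copy of $E_v$ to $G$ at $y=+\infty$, and
its dual attaches one at $y=-\infty$. The translations of $G$ extend over both.

\begin{definition}
For positive $u$ and $v$, let $H(u,v)$ be the surface obtained from $G$ by attaching $E_u$
at $y=-\infty$ and $E_v$ at $y=+\infty$.
\end{definition}

\begin{lemma}\label{lem:hopf}
Let $u,v,n$ be a basis of $\Lambda$ with $u,v$ positive. Then $n=\sigma u+\tau v$, where
$\Im\sigma$ and $\Im\tau$ are non-zero and of opposite signs. If $\Im\tau>0$, then
\[
x_1u+x_2v\longmapsto\big(\ee(-x_1),\ee(x_2)\big)
\]
identifies $H(u,v)$ with $W(\ee(-\sigma),\ee(\tau))$, with $E_u=\{z_1=0\}$ and
$E_v=\{z_2=0\}$.
\end{lemma}

\begin{proof}
The vectors $u,v$ are independent over $\CC$, because $\CC v\cap(\RR\times\CC)=\RR v$. We
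have $a(u)\Im\sigma+a(v)\Im\tau=y(n)=0$, and $\sigma,\tau$ are not both real. The map
identifies $G$ with $(\CC^*)^2/\langle(\ee(-\sigma),\ee(\tau))\rangle$. Finally $z_1\to0$
as $y\to-\infty$ along $\CC u$, and $z_2\to0$ as $y\to+\infty$ along $\CC v$.
\end{proof}

\subsection{Smoothing and blowing up}

\begin{lemma}\label{lem:plumb}
Let $Z$ be a compact complex space which is smooth outside finitely many disjoint double
curves. Suppose that near each of them, for some positive $v$ and some $c$, it is the union
along $E_v$ of the two branches
\[
\{y>c\}\cup E_v\qquad\text{and}\qquad\{y<-c\}\cup E_v .
\]
Then $Z$ is the central fibre of a proper flat family over a disc. The fibre over
$t=\ee(s)\ne0$ is smooth. It is obtained by deleting a neighbourhood of each double curve
and identifying the point $p$ of the second branch with the point $p+sv$ of the first.
\end{lemma}

\begin{proof}
This is the usual plumbing construction. The branches are disc bundles $\{|\xi|<\epsilon\}$
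and $\{|\xi'|<\epsilon\}$ in dual Hermitian line bundles over $E_v$. Map their fibre
product to $\CC$ by $t=\xi\xi'$. For small $|t|$, glue it to the constant family on the
rest of $Z$ by $(\xi,\xi')\mapsto(\xi,t)$ where $|\xi|>\epsilon/2$, and by
$(\xi,\xi')\mapsto(\xi',t)$ where $|\xi'|>\epsilon/2$. The equation $\xi\xi'=\ee(s)$ is the
stated identification.
\end{proof}

\begin{lemma}\label{lem:blowup}
If $S\sim S'$ are smooth surfaces, then $\mathrm{Bl}_pS\sim\mathrm{Bl}_{p'}S'$ for all
$p\in S$ and $p'\in S'$.
\end{lemma}

\begin{proof}
Let $f\colon\XX\to\Delta$ be one family of the chain, and let $\XX^\circ$ be the locus
where $f$ is smooth. The spaces $\mathrm{Bl}_qX_{f(q)}$, for $q\in\XX^\circ$, form a proper
flat family whose fibres are as in Definition~\ref{def:equiv}. Each irreducible component
of $\XX$ meets $\XX^\circ$ in a connected set. This set meets every fibre, as the fibres
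are reduced. So we can carry the blown-up point along the whole chain, and then move it
inside $S'$.
\end{proof}

\subsection{Polygons and cycles}\label{ss:polygons}

For $v\in\RR\times\CC$ with positive first coordinate, orient $\RR\times\CC$ by declaring a
basis $(u,v,n)$ to be direct when $u\equiv\tau n \pmod{\CC v}$ with $\Im\tau>0$. By
continuity this orientation does not depend on $v$.

\begin{definition}
A \emph{frame} is a direct basis of $\Lambda$ consisting of positive vectors. Let
$\gamma\in GL(2,\CC)$ preserve $\Lambda$. A \emph{polygon} of length $r$ with monodromy
$\gamma$ is a sequence $(v_j)_{j\in\ZZ}$ in which every three consecutive vectors form a
frame and $v_{j+r}=\gamma v_j$.
\end{definition}

We will only use $\gamma=\mathrm{id}$ and the map $\gamma$ of Definition~\ref{def:SM}. A
polygon defines a cycle of Hopf surfaces $H_1\cup\dots\cup H_r$. Here
$H_j=H(v_{j-1},v_j)$ is glued to $H_{j+1}$ along $E_{v_j}$, and $H_{r+1}$ is identified
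with $H_1$ by $\gamma$. The next lemma puts all these cycles into one family, whatever
$\Lambda$ and $\gamma$ are.

\begin{lemma}\label{lem:cycles}
The cycles defined by any two polygons of the same length are nc equivalent.
\end{lemma}

\begin{proof}
For $(\tau_j)_{j\in\ZZ/r}\in\HH^r$ put $W_j=W(\ee(-1/\tau_j),\ee(\tau_{j-1}))$, and glue
\begin{equation}\label{eq:glue}
(\ee(-x),0)\in W_j\qquad\text{to}\qquad(0,\ee(\tau_jx))\in W_{j+1}.
\end{equation}
This is an isomorphism of elliptic curves, since multiplication by $\tau_j$ takes
$\ZZ+\ZZ\tau_j^{-1}$ to $\ZZ\tau_j+\ZZ$. We obtain a proper flat family over $\HH^r$ whose
fibres have ordinary double curves. It suffices to show that it contains the cycle of every
polygon of length $r$.

Define $\tau_j\in\HH$ by $v_{j-1}\equiv\tau_jv_{j+1}\pmod{\CC v_j}$. This sequence is
$r$-periodic. Consecutive frames have the same orientation, so
$v_{j+1}=v_{j-2}+kv_{j-1}+lv_j$ for some integers $k,l$. The vector
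\[
n=v_{j-2}+kv_{j-1}=v_{j+1}-lv_j
\]
completes $v_{j-1},v_j$ to a basis. Reducing modulo $\CC v_j$ and modulo $\CC v_{j-1}$
gives $n=\tau_j^{-1}v_{j-1}+\tau_{j-1}v_j$. By Lemma~\ref{lem:hopf} we have
$H_j\cong W_j$. The point $xv_{j-1}$ of $E_{v_j}$ equals $\tau_jx\,v_{j+1}$, so the gluing
is \eqref{eq:glue}.
\end{proof}

\begin{lemma}\label{lem:polygons}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For $\Lambda$ and $\gamma$ as in Definition~\ref{def:SM}, there is a polygon with
monodromy $\gamma$ of some length $r\ge6$.
\item For every $r\ge6$, some lattice contains a polygon of length $r$ with trivial
monodromy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A sequence ending in the frame $(u,v,n)$ can be continued by any positive vector
$u+kv+ln$. So by continuing it we can permute the frame cyclically. We can also add one of
its vectors to another, or subtract it, provided that the result is positive. We claim that
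these moves lead from any frame to any other.

Since $a$ is injective, every unordered basis of $\Lambda$, taken up to signs, determines a
frame up to cyclic order. Any two such bases are related by a sequence of substitutions
$u\mapsto u\pm v$, in which we may take $u,v,n$ positive. Such a substitution is one of our
moves, except for $u\mapsto u-v$ with $a(u)<a(v)$. In that case the new positive basis is
$\{v-u,v,n\}$, and it is reached by the two moves
\[
\{u,v,n\}\longrightarrow\{u,v-u,n\}\longrightarrow\{v,v-u,n\}.
\]
This proves the claim.

As $\alpha>0$ and $\det M=1$, the map $\gamma$ takes frames to frames. Join a frame to its
image and extend the sequence by $v_{j+r}=\gamma v_j$. Three extra cyclic permutations
increase $r$ by three, so we may assume that $r\ge6$.

(ii) Take a lattice with a frame $(u,v,n)$ such that $a(u)=a(v)=a(n)=1$. In any
concatenation of the blocks $(u,v,n)$ and $(u,v,n,u-v+n)$, every three consecutive vectors
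form a frame. Every $r\ge6$ is a sum of threes and fours.
\end{proof}

\section{Main Theorem}\label{sec:theorem}

We first construct the chains in Table~\ref{tab:state}. We then show that the surfaces
$S^\pm$ cannot degenerate.

\subsection{Elliptic, Hopf and Kato surfaces}\label{ss:elliptic}

\begin{proposition}\label{prop:elliptic}
A minimal non-K\"ahler elliptic surface with base $B$ and general fibre $E$ is nc
equivalent to $B\times E$. A Hopf surface is nc equivalent to $\PP^1\times E$. A Kato
surface with $b_2=n$ is nc equivalent to $\PP^1\times E$ blown up $n$ times.
\end{proposition}

\begin{proof}
Take $\Lambda=\ZZ\times\pi_1(E)$, so that $a(\Lambda)=\ZZ$ and $\{y>0\}\subset G$ is
$\Delta^*\times E$. Let $S^\circ$ be an open surface whose only end is of this form. For
positive $v$ put $S_v=S^\circ\cup E_v$. For $v=(1,0)$ we are filling in
$\Delta\times E$. The other $S_v$ are the logarithmic transforms of this surface along the
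added fibre, of multiplicity $a(v)$. By Proposition~\ref{prop:facts}(a), the first
statement follows once we show that all the $S_v$ are nc equivalent.

Let $u,v$ be positive and part of a basis. We claim that
\begin{equation}\label{eq:move}
S_v\sim S_{u+v}.
\end{equation}
By Lemma~\ref{lem:plumb}, the union $S_u\cup_{E_u}H(u,v)$ smooths to $S_v$, and
$S_u\cup_{E_u}H(u,u+v)$ smooths to $S_{u+v}$. Complete $u,v$ to a basis by a vector
\[
n=\sigma u+\tau v=(\sigma-\tau)u+\tau(u+v),\qquad\Im\tau>0 .
\]
By Lemma~\ref{lem:hopf} the two unions are $S_u\cup W(\lambda,\ee(\tau))$, with
$\lambda=\ee(-\sigma)$ and $\lambda=\ee(\tau-\sigma)$ respectively. In both, the point
$xv\in E_u$ is glued to $(0,\ee(x))$. Letting $\lambda$ vary in $\Delta^*$ proves
\eqref{eq:move}.

Now write a positive vector as $v=(m,\xi)$ with $\xi\in\pi_1(E)\cong\ZZ^2$, and suppose
that $m\ge2$. Since $v$ is primitive, there is a primitive $\xi'\in\ZZ^2$ congruent to
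$\xi$ modulo $m$. Put $u=(1,(\xi-\xi')/m)$, so that $v=mu+(0,\xi')$. Then $u$ and $v-u$ are
positive and part of a basis, and $S_v\sim S_{v-u}$. By induction we may assume that $m=1$.
If $a(v)=a(v')=1$ and $v-v'$ is primitive, then $S_v\sim S_{v+v'}\sim S_{v'}$. Such steps
join any two vectors with $a=1$.

For a non-elliptic Hopf surface, use Proposition~\ref{prop:facts}(b). Let $c$ tend to zero,
and then move $\lambda$ to $\mu$. The result is elliptic, and its base is $\PP^1$ because
$b_1=1$. The statement on Kato surfaces follows from Proposition~\ref{prop:facts}(c) and
Lemma~\ref{lem:blowup}.
\end{proof}

\subsection{The surfaces $S_M$}\label{ss:SM}

\begin{proposition}\label{prop:SM}
Every Inoue surface $S_M$ is a smoothing of a cycle of Hopf surfaces, and is nc equivalent
to an abelian surface.
\end{proposition}

\begin{proof}
Smooth the cycle of a polygon by Lemma~\ref{lem:plumb}, and consider the fibre over
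$t=\ee(s)$. The maps
\[
p\longmapsto p+s(v_1+\dots+v_{j-1}),\qquad p\in G\subset H_j ,
\]
are compatible with the identifications. So the fibre is the slab
$0\le y\le\Im s\cdot\sum_{j=1}^ra(v_j)$ in $G$, with its two boundary components glued by
\[
\phi(p)=\gamma p+s(v_1+\dots+v_r).
\]

Take the polygon of Lemma~\ref{lem:polygons}(i). Then $\phi$ has a fixed point
$p_0\in\CC^2$, and $y(p_0)<0$. Translation by $-p_0$ turns $\phi$ into $\gamma$, and turns
the slab into a fundamental domain for $\gamma$ on $\{y>0\}$. So the fibre is $S_M$.

Take instead a polygon of the same length with trivial monodromy, as in
Lemma~\ref{lem:polygons}(ii). Then $\phi$ is a translation and the fibre is a complex
torus, which deforms to an abelian surface. The two cycles are nc equivalent by
Lemma~\ref{lem:cycles}.
\end{proof}

\begin{example}
Let $M$ be a companion matrix and let $\Im\beta>0$. Then $v_j=(\alpha^j,\beta^j)$ is a
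polygon of length one, with $\tau=-1/(\alpha\beta)=-\bar\beta$. So $S_M$ degenerates to the
single Hopf surface $W(\ee(1/\bar\beta),\ee(-\bar\beta))$ with its two elliptic curves
identified.
\end{example}

\subsection{The surfaces $S^\pm$}\label{ss:Spm}

In this subsection $\XX\to\Delta$ is a \emph{semistable} family. This means that the map is
proper, $\XX$ is smooth, $X_t$ is a surface for $t\neq0$, and $X_0$ is a reduced simple
normal crossing divisor. For a component $V$ of $X_0$, let $V^\circ$ be the complement in
$V$ of the other components. For small $t$, compact subsets of $V^\circ$ embed smoothly in
$X_t$ by maps which converge to the inclusion. A \emph{meridian} is a small positively
oriented loop in $V^\circ$ around a double curve.

\begin{proposition}\label{prop:Spm}
The fibres $X_t$ with $t\ne0$ are of type $S^\pm$ if and only if some component of $X_0$ is
of type $S^\pm$.
\end{proposition}

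\begin{proof}
Suppose that a component $V$ has minimal model $S=S^\pm$. All curves on $V$ are contracted
in $S$. Hence the complement in $S$ of finitely many disjoint balls embeds smoothly in
$X_t$. So $\pi_1(S)$ is a free factor of $\pi_1(X_t)$, and Lemma~\ref{lem:groups} applies.

For the converse, assume that the $X_t$ are of type $S^\pm$ and that no component of $X_0$
is. We derive a contradiction in five steps.

Identify the groups $\pi_1(X_t)$ for real $t>0$ with one group $\Gamma$, and let
$\theta\colon\Gamma\to\ZZ$ be the quotient by $\Gamma_0$. The corresponding cover $Y_t$ of
$X_t$ is a blow-up of a manifold as in Lemma~\ref{lem:cover}. So it carries $y_t$, $dw_t$
and $\Omega_t$. From now on $t$ tends to zero along a sequence of positive numbers, and we
pass to subsequences freely. The factor by which a deck generator $\gamma$ multiplies $y_t$
is an eigenvalue of $\gamma$ on $L$. We may therefore assume that
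\[
\gamma^*y_t=\alpha y_t,\qquad\gamma^*\Omega_t=\pm\alpha\Omega_t,\qquad\theta(\gamma)=1,
\]
with $\alpha>1$ and the sign independent of $t$. The period map of $dw_t$ is an eigenvector
of $\gamma$. After scaling $w_t$ by a positive constant, we may assume that it is a fixed
homomorphism $a\colon L\to\RR$.

\medskip
\emph{Step 1: for every component $V$, the image of $\iota\colon\pi_1(V^\circ)\to\Gamma$
lies in $\Gamma_0$.}

Suppose that $\theta\iota\neq0$. Divide $y_t$ by its value at a base point. By Harnack's
inequality a subsequence converges to a positive pluriharmonic function $u$ on the cover of
$V^\circ$ defined by $\theta\iota$, and $g^*u=\alpha^{\theta\iota(g)}u$. In particular $u$
is not constant. If $\iota(g)\in\Gamma_0$ has zero image in $L$, then the period of $d^cu$
along $g$ vanishes, because that of $d^cy_t$ does.

On a punctured disc transverse to a double curve, $u$ gives a positive harmonic function on
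a half-plane with $u(x+1)=\alpha^ku(x)$. Harnack's inequality forces $k=0$. So
$\theta\iota$ is defined on $\pi_1(V)$, and $-u$ extends to a negative plurisubharmonic
function on the corresponding cyclic cover $\widetilde V$ of $V$. Then $dd^c(-\log u)$ is a
non-zero exact positive current on $V$, and $V$ is not K\"ahler.

A cyclic cover of a compact curve carries no non-constant negative subharmonic function. If
$V$ were elliptic, we could apply this to a general fibre and then to the base, and $u$
would be constant. By Theorem~\ref{thm:class} and our assumption, the minimal model of $V$
is therefore one of the surfaces in Proposition~\ref{prop:facts}(d).

The open set $U$ defined there is contained in $V^\circ$ after removing finitely many
points. The kernel $K$ of $\theta\iota$ on $\pi_1(U)$ is abelian, so its image in $L$ has
rank at most one. This image is preserved by a non-trivial power of $\gamma$, so it is
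zero. Hence $u=\Im F$ for a holomorphic map $F$ from the cyclic cover of $U$ to $\HH$. By
Riemann's extension theorem $F$ extends to $\widetilde V$. After adding a real constant to
$F$, a deck generator multiplies it by a power of $\alpha$. Then $dF/F$ is a non-zero
holomorphic $1$-form on $V$, contrary to Theorem~\ref{thm:class}.

\medskip
\emph{Step 2: the limits of $dw_t$ and $\Omega_t$.}

The fibres of the Clemens collapsing map $X_t\to X_0$ \cite{Cle77} are points, circles and
tori, with fundamental groups generated by meridians. By Step~1, $\theta$ vanishes on them.
So after shrinking $\Delta$ it comes from a class in $H^1(X_0,\ZZ)=H^1(\XX,\ZZ)$, and this
class is zero on every component. Let $\YY\to\XX$ be the associated cyclic cover. Its
central fibre $Y_0$ is a connected infinite union of \emph{compact} components. The deck
group acts cocompactly on the dual complex $\KK$ of $Y_0$. From now on $V$ denotes a
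component of $Y_0$, or the corresponding vertex of $\KK$.

Relative logarithmic forms on $\YY$ of a given degree, which $\gamma$ multiplies by a given
constant, are the sections of a vector bundle on $\XX$. Consider the two bundles of which
$dw_t$ and $\Omega_t$ are sections. By Grauert's theorem, the set of $t$ for which such a
bundle has a non-zero section on $X_t$ is analytic. It accumulates at $0$, so it is all of
$\Delta$, and the direct image is non-zero. Take a section near $0$ and divide by a power
of $t$. We obtain a relative logarithmic $1$-form $\omega$ and $2$-form $\Phi$ on $\YY$
whose restrictions $\omega_0,\Phi_0$ to $Y_0$ are non-zero. By Lemma~\ref{lem:cover}(iv),
\[
\omega_t=\psi_t\,dw_t,\qquad\Phi_t=\varphi_t\,\Omega_t,\qquad\psi_t,\varphi_t\in\CC .
\]

Choose $V$ with $\omega_0|_V\neq0$. This is a closed logarithmic form. If all its periods
on $V^\circ$ vanished, it would be holomorphic and exact on the compact surface $V$, hence
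zero. So for some loop $g$ in $V^\circ$ the numbers $\psi_ta(g)$ have a non-zero limit.
After scaling $\omega$ we may assume that $\psi_t\to1$. Thus $dw_t$ is bounded as a
logarithmic form, and the periods of $\omega_0$ on every $V^\circ$ are given by $a$.

\medskip
\emph{Step 3: the limit of $y_t$.}

Put $T=-(\log t)/2\pi$. Consider a chart of $\YY$ in which $t=\zeta_1\cdots\zeta_k$, with
$V_i=\{\zeta_i=0\}$. The functions $x_i=\log|\zeta_i|/\log t$ are barycentric coordinates
on the corresponding simplex of $\KK$. We claim that there is a function $h>0$ on the
vertices of $\KK$ such that, in each chart,
\begin{equation}\label{eq:trop}
y_t=T\sum_{i=1}^kx_i\,h(V_i)+O(1).
\end{equation}
We also claim that
\begin{equation}\label{eq:h}
h(\gamma V)=\alpha h(V),\qquad h(V')-h(V)=a(m),
\end{equation}
where $m\subset V^\circ$ is a meridian of a double curve in $V\cap V'$.

By Step~2, $y_t$ differs by $O(1)$ from its average over the torus on which
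$|\zeta_1|,\dots,|\zeta_k|$ are constant and the other coordinates vanish. As $y_t$ is
pluriharmonic, this average is an affine function of the $\log|\zeta_i|$, whose slopes are
given by the periods of $dw_t$. For each $V$ choose points $p_V\in Y_t$ converging to a
point of $V^\circ$. We get
\[
y_t(p_{V'})-y_t(p_V)=Ta(m)+O(1).
\]
Add these relations along a path from $V$ to $\gamma V$. The left side becomes
$(\alpha-1)y_t(p_V)+O(1)$, so $y_t(p_V)=Th(V)+O(1)$ for a constant $h(V)\ge0$. This gives
\eqref{eq:trop} and \eqref{eq:h}.

Suppose that $h(V)=0$. Then $a(m)\ge0$ for all meridians in $V^\circ$. The periods of
$\omega_0$ are real, so $\Im\omega_0=dy_V$ for a pluriharmonic function $y_V$ on $V^\circ$.
Near the double curves,
\[
y_V=-\frac1{2\pi}\sum_ia(m_i)\log|\zeta_i|+O(1).
\]
So $y_V$ is bounded below, and $-y_V$ extends to a plurisubharmonic function on $V$. It is
therefore constant. Hence $\omega_0|_V=0$, and $h$ vanishes at all neighbours of $V$. By
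connectedness $\omega_0=0$, which is false. This proves the claim.

Extend $h$ affinely over the simplices. By \eqref{eq:h}, the map
$h\colon\KK\to(0,\infty)$ is proper.

\medskip
\emph{Step 4: the limit of the volume.}

At the triple point corresponding to a triangle $\delta$ of $\KK$, let $\rho_\delta$ be the
value of the coefficient of $\Phi$ with respect to
$\frac{d\zeta_1}{\zeta_1}\wedge\frac{d\zeta_2}{\zeta_2}$. We first show that some
$\rho_\delta$ is non-zero.

By Lemma~\ref{lem:cover}(i), the periods of $\Phi_t$ lie on the real line $\RR\varphi_t$.
Passing to the limit and scaling $\Phi$, we may assume that $\Phi_0$ has real periods on
every $V^\circ$. Suppose that all $\rho_\delta$ vanish. The residue of $\Phi_0|_V$ along a
double curve is then a holomorphic $1$-form on that curve. Integration over tubes shows
that its periods are purely imaginary, so it is zero. Thus $\Phi_0|_V$ is holomorphic. As
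$\Im\Phi_0$ is exact on $V^\circ$, its class on $V$ is a combination of classes of curves.
It follows that
\[
\int_V\Phi_0\wedge\bar\Phi_0=2\int_V\Im\Phi_0\wedge\Im\Phi_0=0
\]
for every $V$, contrary to $\Phi_0\ne0$.

Now consider the measures $T^{-2}\Phi_t\wedge\bar\Phi_t$. In a chart with $k\le2$ their
mass is $O(1/T)$. In a chart at a triple point, their images under $(x_1,x_2,x_3)$ converge
to $|\rho_\delta|^2\mu_\delta$ by dominated convergence, where $\mu_\delta$ is a Lebesgue
measure on $\delta$. Cover $X_0$ by finitely many charts and lift them to $\YY$. By
\eqref{eq:trop}, the positivity of $h$ and equivariance, the set where $y_t/T$ lies in a
given compact subinterval of $(0,\infty)$ stays inside finitely many of the lifts. So the
images of our measures under $y_t/T$ converge to
$\sum_\delta|\rho_\delta|^2h_*\mu_\delta$. By Lemma~\ref{lem:cover}(iii), each of these
images is a multiple of $\eta\,d\eta$, where $\eta$ is the coordinate on $(0,\infty)$.
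Therefore
\begin{equation}\label{eq:density}
\sum_\delta|\rho_\delta|^2\,h_*\mu_\delta=C\,\eta\,d\eta,\qquad C>0 .
\end{equation}

\medskip
\emph{Step 5: the slope.}

Each triangle $\delta$ gives a torus $\TT_\delta=\{|\zeta_i|=\mathrm{const}\}$ in $Y_t$.
Call $\delta$ \emph{essential} if $\TT_\delta$ is incompressible. If $\rho_\delta\ne0$,
then $\Phi_t$ has a non-zero period over $\TT_\delta$ for small $t$, so $\delta$ is
essential by Lemma~\ref{lem:cover}(i).

Let $D\subset(0,\infty)$ be the discrete set of values of $h$ at the vertices, and let
$\eta\notin D$. By \eqref{eq:density} there is an essential triangle $\delta$ with
$\eta\in h(\delta)$. Take a short segment in the interior of $\delta$ along which $h$
crosses $\eta$. Over this segment all $\zeta_i$ tend to zero, so the coefficients of $dw_t$
tend to constants and $y_t/T\to h$ in the $C^1$ sense. A level $\{y_t=\eta T+O(1)\}$
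therefore cuts the product of the segment and $\TT_\delta$ in a graph over $\TT_\delta$.
Choose this level to miss the exceptional curves of $Y_t$. Different triangles give
disjoint embedded tori in it. By Lemma~\ref{lem:cover}(ii), all essential triangles with
$\eta\in h(\delta)$ have the same slope $\ell(\eta)$. The function $\ell$ is constant on
each component of $(0,\infty)\setminus D$.

Let $\eta_0\in D$, and let $\ell^-$ and $\ell^+$ be the slopes just below and just above
$\eta_0$. We claim that $\ell^-=\ell^+$. This is clear if $\eta_0$ is interior to
$h(\delta)$ for some essential $\delta$. Otherwise every triangle contributing to
\eqref{eq:density} just below $\eta_0$ has $\max_\delta h=\eta_0$. If this maximum is
attained only at a vertex, then the density of $h_*\mu_\delta$ tends to zero at $\eta_0$.
Since $C\eta_0>0$, some essential triangle has an edge at level $\eta_0$ and its third
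vertex strictly below.

This edge corresponds to a double curve $R\subset V\cap V'$ with $h(V)=h(V')=\eta_0$. Let
$m_0\subset V^\circ$ be its meridian. By \eqref{eq:h} we have $a(m_0)=0$, so $m_0$ is
central in $\Gamma_0$. It is non-trivial because the triangle is essential. Let
$\delta_1,\dots,\delta_n$ be the triangles given by the triple points on $R$, and let $V_i$
be their third vertices. Let $m_i\subset V^\circ$ be the meridian of $V\cap V_i$ near the
$i$-th point, and let $\bar m_i$ be its image in $L$. Then $\pi_1(\TT_{\delta_i})$ is
generated by $m_0$ and $m_i$.

Remove small discs around the triple points from $R$ and push the rest into $V^\circ$. This
shows that $m_1+\dots+m_n$ is homologous to a multiple of $m_0$. Hence
\[
\sum_{i=1}^n\bar m_i=0,\qquad a(\bar m_i)=h(V_i)-\eta_0 .
\]
If $a(\bar m_i)=0$, then $\bar m_i=0$. Otherwise $\delta_i$ is essential with slope
$\QQ\bar m_i$. This slope is $\ell^-$ when $a(\bar m_i)<0$, and $\ell^+$ when
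$a(\bar m_i)>0$. The sum of the $\bar m_i$ with $a(\bar m_i)<0$ is therefore a non-zero
vector lying on both $\ell^-$ and $\ell^+$. This proves the claim.

So $\ell$ is constant. By \eqref{eq:h} we have $\ell(\alpha\eta)=\gamma\,\ell(\eta)$. Thus
$\gamma$ preserves a line in $L_\QQ$, which is the required contradiction.
\end{proof}

The argument breaks down for $S_M$ at Step~4. There the periods of $dw\wedge dz$ are not
real, and the volume can concentrate along elliptic double curves.

\subsection{Proof of the main results and a question}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
It suffices to show that having a component of type $S^\pm$ is a locally constant property
of $X_t$, say near $t=0$. By flatness and properness, every irreducible component of $\XX$
maps onto $\Delta$. So the two-dimensional components of the fibres lie in the
three-dimensional components of $\XX$, which we take with their reduced structure.

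Shrink $\Delta$, and apply resolution, Stein factorisation and semistable reduction
\cite{KKMS73} to these components. We get finitely many semistable families
$\XX'\to\Delta'$. Each has a generically finite map onto a three-dimensional component of
$\XX$, covering a map $t'\mapsto t'^k$. These maps are compositions of finite and
projective morphisms, and every three-dimensional component is the image of one of them.

Every two-dimensional component of $X_t$ is dominated by a component of a fibre of some
$\XX'$ over $t$. Conversely, let $V$ be a component of type $S^\pm$ of such a fibre. As $V$
has no non-constant meromorphic function, its image in $X_t$ is neither a point nor a
curve. So $V$ dominates a component of $X_t$. By Lemma~\ref{lem:dominant}, $X_t$ has a
component of type $S^\pm$ exactly when a fibre of some $\XX'$ over $t$ has one. By
Lemma~\ref{lem:groups} and Proposition~\ref{prop:Spm}, this does not depend on $t$.
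\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Flat equivalence preserves dimension, and a surface of type
$S^\pm$ is not Moishezon, so (ii) implies (iii) by Theorem~\ref{thm:rigid}. Assume (iii).
By Lemma~\ref{lem:blowup} we may take $S$ minimal. If $S$ is K\"ahler, then (i) is
Kodaira's theorem \cite{Kod64}. Otherwise it follows from Theorem~\ref{thm:class} and
Propositions~\ref{prop:elliptic} and~\ref{prop:SM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
The number $\chi=\chi(\Oo)$ is constant in proper flat families. For the converse, fix an
elliptic curve $E$, a curve $B$ of genus two, and a non-empty smooth projective curve $C$,
possibly disconnected, with $\chi(\Oo_C)=\chi$. By Theorem~\ref{thm:main} it suffices to
show that every projective surface $S$ with $\chi(\Oo_S)=\chi$ is flat equivalent to
$Z=(E\times B)\sqcup C$.

A polarisation of bidegree $(p,6)$ on $E\times B$ and total degree $d$ on $C$ has Hilbert
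polynomial $6pn^2+(d-p)n+\chi$. Let $A$ be ample on $S$, let $m$ be large and divisible by
six, and put
\[
p=m^2A^2/12,\qquad d=p-m\,A\cdot K_S/2 .
\]
Then $p$ and $d$ are large positive integers, so the polarisation of $Z$ can be chosen very
ample. Its Hilbert polynomial is that of $(S,mA)$. Thus $S$ and $Z$ are points of one
Hilbert scheme of a projective space, which is connected by \cite{Har66}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fol}]
By Theorem~\ref{thm:class} such a surface is an Inoue surface. The surface $S_M$ carries
the foliations $dw=0$ and $dz=0$. On $S^\pm$ a second foliation would be everywhere
transverse to $dw=0$, because the tangency divisor is empty. It would give a holomorphic
$1$-form $\omega$ on $Y$ with $\omega(\partial_z)=1$, contrary to
Lemma~\ref{lem:cover}(iv). Now apply Theorem~\ref{thm:main}.
\end{proof}

The surfaces $S_M$ have well-known analogues in every dimension \cite{OT05}. Our
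construction suggests the following.

\begin{question}
Is every Oeljeklaus-Toma manifold flat equivalent to an abelian variety?
\end{question}

\end{document}
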